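\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\RE}{\mathbf{RE}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\Cong}{\mathrm{Cong}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Base}{\mathrm{Base}}
\newcommand{\Sys}{\mathrm{Sys}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}

\title{The Integer Polytope-Collision Problem Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Polytope-Collision Problem} asks, for a matrix $A$ and polytopes $P$ and $Q$, whether $A^nx\in Q$ for some $x\in P$ and $n\in\NN$. Almagor, Ouaknine and Worrell decided it for real $x$ in dimension at most three. Its motivation is the verification of linear loops, whose variables are usually integers.

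We prove that the problem is undecidable when $x$ ranges over the integer points of $P$. This holds for a fixed triangular matrix with eigenvalues $1$ and $2$, although for such matrices the real problem is decidable in every dimension. We also determine exactly which sets of eigenvalues cause undecidability. For integer matrices with eigenvalues in a given Galois-stable set containing $1$, the problem is $\NP$-complete if every non-zero member of the set is a root of unity, and is complete for the recursively enumerable sets otherwise. Undecidability persists for diagonalisable matrices, even when the target is a hyperplane.

The main proof simulates multiplication in an integer linear program whose coefficients are polynomials in $n$ and $\tr(B^n)$, where $B$ is any integer matrix of spectral radius greater than one. It combines Fermat's little theorem with Maynard's theorem on clusters of primes in Chebotarev sets.
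\end{abstract}

\section{Introduction}
\label{sec:intro}

Repeated application of a square matrix $A$ to a vector $x$ produces the orbit $x,Ax,A^2x,\ldots$, and a basic algorithmic question is whether this orbit enters a given set. Kannan and Lipton~\cite{KL} answered it in polynomial time when the set is a point. Subspace targets can be handled when their dimension is at most three~\cite{COW16}, or logarithmic in the dimension of the orbit~\cite{BV}. Hyperplane targets give the Skolem Problem, which is open from order five onwards. Chonev, Ouaknine and Worrell~\cite{COW15} treated polytope targets in $\RR^3$. Almagor, Ouaknine and Worrell~\cite{AOW17} then let the starting point range over a polytope as well. They placed the resulting Polytope-Collision Problem in $\PSPACE$ in dimension three, and later extended decidability to semialgebraic sets~\cite{AOW19}. From dimension four, an algorithm would resolve open questions in Diophantine approximation~\cite{COW15}. Yet none of these problems is known to be undecidable in any dimension.

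The reason given in~\cite{AOW17} for quantifying over the starting point is program safety. A collision is exactly a failure of the assertion in the program
\[
\textbf{assume } x\in P;\qquad \textbf{while } (*)\ \textbf{do } x:=Ax;\qquad \textbf{assert } x\notin Q,
\]
where the loop runs an arbitrary number of times. The variables of such a program are normally integers. For the \emph{termination} of linear loops with convex polyhedral guards, this made the problem harder but left it decidable: Tiwari's theorem over $\RR$~\cite{Tiwari} was carried over to $\QQ$ by Braverman~\cite{Braverman}, and to $\ZZ$ by Hosseini, Ouaknine and Worrell~\cite{HOW}. We show that collision behaves differently.

The \textbf{Integer Polytope-Collision Problem} (\textbf{IPCP}) is the following. The input is a matrix $A\in\ZZ^{d\times d}$ and two rational polytopes $P,Q\subseteq\RR^d$. The question is whether there are $x\in P\cap\ZZ^d$ and $n\in\NN$ with $A^nx\in Q$. As in~\cite{AOW17}, a polytope is a finite intersection of closed halfspaces and may be unbounded. We write $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Our main result is that any source of exponential growth, together with copies of $U$, can express every recursively enumerable set.

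\begin{theorem}
\label{thm:main}
Let $B$ be a square integer matrix of spectral radius greater than $1$, and let $E\subseteq\NN$ be recursively enumerable. There are a block-diagonal matrix $A\in\ZZ^{d\times d}$, each of whose blocks is $(1)$, $U$ or $B$, a rational affine subspace $P$, and a rational polytope $Q$, such that for every $a\in\NN$,
\[
a\in E\iff \exists x\in P\cap\ZZ^d\ \ \exists n\in\NN:\quad x_1=a\ \text{ and }\ A^nx\in Q .
\]
In particular, IPCP is undecidable, even for a fixed matrix and a fixed target.
\end{theorem}

With $B=(2)$, the loop body consists only of assignments of the forms $x:=x+y$ and $z:=2z$. The theorem also leads to a complete classification by eigenvalues.

\begin{theorem}
\label{thm:dichotomy}
Let $\Lambda$ be a set of algebraic integers that contains $1$ and is closed under Galois conjugation. Restrict IPCP to matrices whose eigenvalues lie in $\Lambda$. If every non-zero element of $\Lambda$ is a root of unity, the problem is $\NP$-complete. Otherwise it is $\RE$-complete, already for one fixed matrix.
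\end{theorem}

A separate and simpler argument shows that Jordan blocks can be avoided if complex eigenvalues are allowed.

\begin{theorem}
\label{thm:diag}
There are a diagonalisable integer matrix $A$ and a polytope $Q$ for which IPCP is undecidable, with $P$ ranging over affine subspaces of dimension nine.
\end{theorem}

The target can be simplified further. Recall that a linear recurrence sequence is \emph{simple} if its characteristic roots are distinct.

\begin{theorem}
\label{thm:hyper}
Given simple integer linear recurrence sequences $v,u^{(1)},\ldots,u^{(32)}$, it is undecidable whether
\[
v_n\in \NN u^{(1)}_n+\cdots+\NN u^{(32)}_n\quad\text{for some } n\in\NN .
\]
Moreover, IPCP is undecidable for a fixed diagonalisable matrix and a fixed hyperplane $Q$.
\end{theorem}

With no sequences $u^{(j)}$ at all, the question in Theorem~\ref{thm:hyper} is the Skolem Problem for $v$. We stress that our results settle neither the Skolem Problem nor the collision problem over $\RR$.

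The closest undecidability results that we know also start from Hilbert's tenth problem, and each uses a resource that IPCP lacks. They involve products of powers of several matrices~\cite{BHHKP}, polynomial loop guards~\cite{XZ}, several visits to the target from a semialgebraic source~\cite{KKOW}, or a non-linear map~\cite{Bell}. In IPCP there is one linear map and one visit, all constraints are linear, and nothing is required of the orbit between times $0$ and $n$.

To see why one might have expected decidability, take $B=(2)$. An instance is then an integer linear program whose coefficients are polynomials in $n$ and $2^n$, and we ask whether it is feasible for some $n$. Each natural weakening of this question is decidable. Coefficients that depend polynomially on $n$ alone give one-parametric Presburger arithmetic~\cite{GI,BGW,MS}, which has been applied to integer loops with eigenvalues in $\{-1,0,1\}$~\cite{FGGL}. The same theory covers polynomials in $2^n$ alone (Appendix~\ref{apx:poly}). If $n$ and $2^n$ occur as summands but do not multiply unknowns, the problem is in $\NP$~\cite{CMS}. If the unknowns are rational or real, they can be eliminated, and safety is decidable for all matrices with rational eigenvalues~\cite{KBCR}.

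We now outline the proof of Theorem~\ref{thm:main}. Put $u_n=\tr(B^n)$. Section~\ref{sec:systems} shows that IPCP can express any system of linear inequalities with coefficients in $\ZZ[n,u_n]$. The task is then to multiply two \emph{unknowns} within such a system, and Section~\ref{sec:mult} does this in two steps.

The first step obtains a second multiplier $S$, much smaller than $n$. A system can state that $Z\equiv u_nX$ modulo $n+h$, for a constant $h$. Suppose that $n+h$ is a small multiple of a suitable prime $p$, and that $n\equiv M\pmod{p-1}$ with $M$ small. Then the huge number $u_n$ agrees modulo $p$ with the small number $u_M$. If this happens for seven values of $h$ with the same $M$, the combined modulus is so large that congruences between numbers of moderate size become equalities. The system can therefore verify exact multiplication by a number $S$ determined by $u_M$. Maynard's theorem~\cite{Maynard} supplies the required values of $n$.

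The second step reads the digits of $n$ in base $S^2$. Multiplying an unknown by $n$ multiplies it by all of these digits at once. We can prescribe the low digits, so they can hold a solution of a Diophantine system.

Two ideas here are borrowed. Reducing $u_n$ to a term of small index, modulo a large prime factor of $n+h$, comes from the work on universal Skolem sets~\cite{LOW,LMNOW}, where it serves to prove \emph{decidability}. Reading products off digit expansions is classical in the study of Hilbert's tenth problem~\cite{Jones,Mat}.

\section{Mathematical Tools}

Throughout, $\NN=\{0,1,2,\ldots\}$. We write $\RE$ for the class of recursively enumerable sets, and completeness refers to many-one reductions.

\subsection{Diophantine representations}

We use the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat} in two forms. The first follows from the usual statement by naming every subterm of a polynomial equation. The second is Matiyasevich's nine-unknowns theorem, proved in~\cite{Jones}.

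\begin{theorem}
\label{thm:dprm}
Let $E\subseteq\NN$ be recursively enumerable.
\begin{enumerate}
\item There is a finite set $\mathcal D$ of equations in unknowns $y_1,\ldots,y_\nu$, each of the form $y_i+y_j=y_k$ or $y_iy_j=y_k$, such that $a\in E$ iff $\mathcal D$ has a solution in $\NN^\nu$ with $y_1=1$ and $y_2=a$.
\item There is $F\in\ZZ[Y_0,\ldots,Y_9]$ such that $a\in E$ iff $F(a,y_1,\ldots,y_9)=0$ for some $y_1,\ldots,y_9\in\NN$.
\end{enumerate}
\end{theorem}

\subsection{Primes in linear forms}

A set of distinct linear functions $L_\ell(t)=a_\ell t+b_\ell$ with positive integer coefficients is \emph{admissible} if, for every prime $q$, there is an integer $t$ such that $q$ divides none of the $L_\ell(t)$. The following is the qualitative content of \cite[Theorem~3.5]{Maynard} for the identity conjugacy class. That theorem extends a result of Thorner~\cite{Thorner}.

\begin{theorem}[Maynard]
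\label{thm:maynard}
Let $K/\QQ$ be a finite Galois extension with discriminant $\Delta_K$, and let $m\ge1$. There is an integer $\kappa=\kappa(K,m)$ with the following property. Let $\{a_\ell t+b_\ell:1\le\ell\le\kappa\}$ be admissible, with $\gcd(a_\ell,\Delta_K)=1$ for all $\ell$. Then for infinitely many $t\in\NN$, at least $m$ of the numbers $a_\ell t+b_\ell$ are primes that split completely in $K$.
\end{theorem}

It is essential for us that $\kappa$ does not depend on the linear functions. For $K=\QQ$ this is the Maynard--Tao theorem.

\subsection{Traces of powers}

\begin{lemma}
\label{lem:trace}
Let $B$ be a square integer matrix, let $K$ be the splitting field of its characteristic polynomial, and put $u_n=\tr(B^n)$.
\begin{enumerate}
\item If the prime $p$ splits completely in $K$, and $n,M\ge1$ satisfy $n\equiv M\pmod{p-1}$, then $u_n\equiv u_M\pmod p$.
\item If $B$ has spectral radius greater than $1$, then for every integer $\Delta\ge1$ the sequence $(|u_{j\Delta}|)_{j\ge1}$ is not bounded by any polynomial in $j$.
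\end{enumerate}
\end{lemma}

\begin{proof}
Write $u_n=\sum_i\lambda_i^n$, where the eigenvalues $\lambda_i$ are algebraic integers in $K$. For the first claim, take a prime ideal $\mathfrak p$ above $p$. Its residue field is $\mathbb F_p$, so $\lambda_i^n\equiv\lambda_i^M\pmod{\mathfrak p}$ for all $i$. Hence $u_n-u_M\in\mathfrak p\cap\ZZ=p\ZZ$.

For the second claim, note that $\sum_{j\ge0}u_{j\Delta}z^j=\sum_i(1-\lambda_i^\Delta z)^{-1}$. Summands with the same pole are equal, so no pole cancels. Thus there is a pole inside the open unit disc, and the radius of convergence is less than $1$.
\end{proof}

\section{From Systems of Inequalities to IPCP}
\label{sec:systems}

A \emph{system} in the unknowns $x_1,\ldots,x_k$ is a finite list of inequalities
\begin{equation}
\label{eq:system}
f_{i1}(n)x_1+\cdots+f_{ik}(n)x_k\ \ge\ f_{i0}(n),
\end{equation}
whose \emph{coefficients} $f_{ij}$ are integer sequences. A \emph{solution} is a pair $(n,x)\in\NN\times\ZZ^k$ that satisfies all of them. Since the unknowns are integers, we may use equations and strict inequalities as abbreviations.

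\subsection{Realising a system by a matrix}

Say that a sequence is \emph{generated by} the square integer matrix $C$ if it has the form $c^TC^nb$ for integer vectors $b$ and $c$.

\begin{lemma}
\label{lem:realise}
Suppose that each coefficient $f_{ij}$ in \eqref{eq:system} is generated by a matrix $C_{ij}$, and let $A=I_k\oplus\bigoplus_{i,j}C_{ij}\in\ZZ^{d\times d}$. There are a $k$-dimensional rational affine subspace $P$ and a rational polytope $Q$ with the following properties.
\begin{enumerate}
\item Projection to the first $k$ coordinates is a bijection from $P\cap\ZZ^d$ to $\ZZ^k$.
\item If $\hat x\in P\cap\ZZ^d$ projects to $x$, then $A^n\hat x\in Q$ iff $(n,x)$ is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_{ij}(n)=c_{ij}^TC_{ij}^nb_{ij}$ and put $x_0=1$. For $x\in\RR^k$ let $\hat x=(x,(x_jb_{ij})_{i,j})$, and let $P$ be the set of all these vectors. The first property is immediate. We have $A^n\hat x=(x,(x_jC_{ij}^nb_{ij})_{i,j})$. So we may take for $Q$ the set of vectors $(x,(w_{ij})_{i,j})$ that satisfy
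\[
\sum_{j=1}^k c_{ij}^Tw_{ij}\ \ge\ c_{i0}^Tw_{i0}\qquad\text{for every } i. \qedhere
\]
\end{proof}

In the same way, each equation of a system can be realised by a single linear equation in the description of $Q$.

\subsection{Polynomial coefficients}

\begin{lemma}
\label{lem:normal}
Let $B\in\ZZ^{r\times r}$ and $u_n=\tr(B^n)$, and consider a system with coefficients in $\ZZ[n,u_n]$. After the addition of new unknowns, whose values are determined by $n$ and the old unknowns, it is equivalent to a system whose coefficients are all generated by direct sums of copies of $(1)$, $U$ and $B$.
\end{lemma}

\begin{proof}
Add an unknown that is constrained to equal $1$, and multiply the right-hand sides by it. Each expression $n^\alpha u_n^\beta x_j$ can then be named by a chain of new unknowns, linked by equations of the forms $z'=nz$ and $z'=u_nz$. After this, every coefficient lies in $\ZZ+\ZZ n+\ZZ u_n$. Constants are generated by $(1)$, and $n=e_1^TU^ne_2$. The sequence $u_n=\sum_{i=1}^re_i^TB^ne_i$ is generated by the direct sum of $r$ copies of $B$.
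\end{proof}

\section{Multiplying within a System}
\label{sec:mult}

Fix an integer matrix $B$ of spectral radius greater than $1$, and put $u_n=\tr(B^n)$. The goal of this section is the following result.

\begin{theorem}
\label{thm:system}
For every recursively enumerable set $E\subseteq\NN$ there is a system $\Sys$ with coefficients in $\ZZ[n,u_n]$ such that $E$ is the set of values that one distinguished unknown takes in the solutions of $\Sys$.
\end{theorem}

Let $K$ be the splitting field of the characteristic polynomial of $B$. Put $\Delta=|\Delta_K|$, and take $\kappa=\kappa(K,7)$ from Theorem~\ref{thm:maynard}. Define
\[
h_\ell=1+\ell\Delta\quad(1\le\ell\le\kappa),\qquad
H=\prod_{\ell<\ell'}(h_{\ell'}-h_\ell),\qquad
v_n=1+\Delta u_n^2 .
\]
These depend only on $B$. Note that $v_n\ge1$ and $v_n\equiv h_\ell\equiv1\pmod\Delta$.

\subsection{A second multiplier}
\label{sec:second}

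We introduce unknowns $\varepsilon_1,\ldots,\varepsilon_\kappa,c,c',S$, which are shared by all the constraints below. The $\varepsilon_\ell$ will be $0$ or $1$, and will select a set $I=\{\ell:\varepsilon_\ell=1\}$ of seven moduli $n+h_\ell$.

For integer linear expressions $X$ and $Z$ in the unknowns, let $\Cong(X,Z)$ denote the constraints
\[
Z-v_nX=(n+h_\ell)q_\ell+r_\ell,\qquad 0\le r_\ell\le(1-\varepsilon_\ell)(n+h_\ell)\qquad(1\le\ell\le\kappa),
\]
where the unknowns $q_\ell,r_\ell$ are fresh in each occurrence. They can be satisfied exactly when
\begin{equation}
\label{eq:cong}
Z\equiv v_nX\pmod{n+h_\ell}\qquad\text{for every }\ell\in I .
\end{equation}
Next, let $\Mul(x,z)$ denote the constraints
\[
0\le x,z\le n^2,\qquad |X-n^3x|\le n,\qquad |Z-n^3z|\le n,\qquad \Cong(X,Z),
\]
where $X$ and $Z$ are fresh in each occurrence. We say that $\Cong$ or $\Mul$ \emph{holds} if its fresh unknowns can be chosen to satisfy it. Finally, let $\Base$ be the system
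\begin{gather*}
n>4H,\qquad 0\le\varepsilon_\ell\le1\ \ (1\le\ell\le\kappa),\qquad \varepsilon_1+\cdots+\varepsilon_\kappa=7,\\
1\le c\le n,\qquad 0\le c'\le n,\qquad \Cong(c,c'),\qquad \Mul(1,S).
\end{gather*}
All these constraints are linear in the unknowns, with coefficients in $\ZZ[n,u_n]$.

The next lemma shows that $\Mul$ never makes a false claim, whatever the value of $n$. It begins with the determinant argument that gives uniqueness in rational reconstruction.

\begin{lemma}
\label{lem:sound}
In any solution of $\Base$, if $\Mul(x,z)$ holds then $z=Sx$.
\end{lemma}

\begin{proof}
Let $X$ and $Z$ witness $\Mul(x,z)$, and put $D=cZ-c'X$. Applying \eqref{eq:cong} to $(c,c')$ and to $(X,Z)$ shows that $n+h_\ell$ divides $D$ for each of the seven indices $\ell\in I$.

The product of finitely many positive integers divides their least common multiple times the product of their pairwise greatest common divisors, as one checks prime by prime. Moreover, $\gcd(n+h_\ell,n+h_{\ell'})$ divides $h_{\ell'}-h_\ell$. Therefore
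\[
\lcm\{n+h_\ell:\ell\in I\}\ \ge\ n^7/H\ >\ 4n^6 .
\]
On the other hand, $|X|,|Z|\le n^5+n\le2n^5$, so $|D|\le4n^6$. It follows that $D=0$. Consequently
\[
n^3(cz-c'x)=c'(X-n^3x)-c(Z-n^3z).
\]
The right-hand side has absolute value at most $2n^2<n^3$, and $cz-c'x$ is an integer. Hence $cz=c'x$.

The same reasoning applied to $\Mul(1,S)$ gives $c'=cS$. Since $c\ge1$, we conclude that $z=Sx$.
\end{proof}

\subsection{Finding suitable times}
\label{sec:times}

We now show that $\Base$ has solutions in which $\Mul$ holds for all the products we need. We also keep control of the residue class of $n$. For $M\ge1$ put
\[
\Pi(M)=\prod_{\ell=1}^\kappa(M+h_\ell).
\]

\begin{lemma}
\label{lem:times}
Let $M$ be a positive multiple of $\Delta$, and write $\Pi=\Pi(M)$ and $S=v_M$. Let $g_0$ be a positive multiple of $S$, and let $e\ge1$. Then $\Base$ has a solution, with this value of $S$, such that
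\begin{enumerate}
\item $n>S$ and $n\equiv M+\Pi g_0\pmod{S^e}$;
\item $\Mul(x,Sx)$ holds for every integer $x$ with $0\le Sx\le n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Pi_\ell=\Pi/(M+h_\ell)$ and $g(t)=g_0+S^et$, and consider the linear functions
\[
L_\ell(t)=1+\Pi_\ell\,g(t)\qquad(1\le\ell\le\kappa).
\]
They are distinct and have positive integer coefficients. Their leading coefficients $\Pi_\ell S^e$ are congruent to $1$ modulo $\Delta$, because $S$ and every $M+h_{\ell'}$ are.

To check admissibility, let $q$ be prime. If $q\mid S$, then $q\mid g(t)$ for every $t$. If $q\nmid S$, then $q\mid g(t)$ for some $t$. For such a $t$, every $L_\ell(t)$ is congruent to $1$ modulo $q$.

By Theorem~\ref{thm:maynard}, there are arbitrarily large $t$ with a set $I$ of seven indices such that $p_\ell=L_\ell(t)$ is a prime splitting completely in $K$ for each $\ell\in I$. Choose $t$ so large that
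\[
n:=M+\Pi\,g(t)\ >\ \max\{4H,\,S\Pi\}.
\]
This $n$ has the first property. For $\ell\in I$ we have the two identities
\[
n+h_\ell=(M+h_\ell)\,p_\ell,\qquad n-M=(M+h_\ell)(p_\ell-1).
\]
The second identity and Lemma~\ref{lem:trace} give $v_n\equiv v_M=S\pmod{p_\ell}$. Since $M+h_\ell$ divides $\Pi$, the first identity then shows that $n+h_\ell$ divides $\Pi(v_n-S)$. Thus, if the $\varepsilon_\ell$ select $I$,
\begin{equation}
\label{eq:multiples}
\Cong(X,SX)\text{ holds for every multiple $X$ of $\Pi$.}
\end{equation}

Take $c=\Pi$ and $c'=S\Pi$. These satisfy the required bounds, and $\Cong(c,c')$ holds by \eqref{eq:multiples}. Given $x$ with $0\le Sx\le n^2$, let $X=\Pi\lfloor n^3x/\Pi\rfloor$ and $Z=SX$. Then
\[
|X-n^3x|<\Pi\le n,\qquad |Z-n^3Sx|<S\Pi\le n .
\]
Together with \eqref{eq:multiples}, this shows that $\Mul(x,Sx)$ holds. The case $x=1$ completes the solution of $\Base$.
\end{proof}

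\subsection{Multiplying unknowns}
\label{sec:digits}

Fix $E$, and take the equations $\mathcal D$ in $y_1,\ldots,y_\nu$ from Theorem~\ref{thm:dprm}(1). The system $\Sys$ consists of $\Base$ and the following constraints, with distinguished unknown $y_2$. Here $T$, $z_{ij}$, $w_{ij}$ and $w'_{ij}$ are further unknowns.

\begin{enumerate}
\item[(S1)] $\Mul(S,T)$, $y_1=1$, and $0\le y_j<S$ for $1\le j\le\nu$.
\item[(S2)] For $1\le j\le\nu$ and $0\le i\le\nu$:
\[
w_{0j}=n\,y_j,\qquad 0\le z_{ij}<T,\qquad \Mul(w_{i+1,j},\,w'_{ij}),\qquad \Mul(w'_{ij},\,w_{ij}-z_{ij}).
\]
\item[(S3)] $z_{i1}<S$ for $0\le i\le\nu$.
\item[(S4)] $z_{11}\ge1$, and $z_{i1}=z_{1i}$ for $1\le i\le\nu$.
\item[(S5)] Every equation $y_i+y_j=y_k$ of $\mathcal D$, and the equation $z_{ij}=z_{1k}$ for every equation $y_iy_j=y_k$ of $\mathcal D$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Consider first a solution of $\Sys$. By (S1) and Lemma~\ref{lem:sound}, $S\ge2$ and $T=S^2$. By the same lemma, (S2) gives $w_{ij}=z_{ij}+Tw_{i+1,j}$. So $z_{0j},\ldots,z_{\nu j}$ are the lowest $\nu+1$ digits of $ny_j$ in base $T$. As $y_1=1$, the numbers $d_i:=z_{i1}$ are the lowest digits of $n$ itself. Hence
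\begin{equation}
\label{eq:digits}
ny_j\equiv\sum_{i=0}^\nu(d_iy_j)\,T^i\pmod{T^{\nu+1}} .
\end{equation}
By (S1) and (S3) we have $0\le d_iy_j<T$, so no carries occur and
\[
z_{ij}=d_iy_j\qquad(0\le i\le\nu,\ 1\le j\le\nu).
\]
Now (S4) says that $d_1\ge1$ and that $d_i=d_1y_i$ for $1\le i\le\nu$. An equation $z_{ij}=z_{1k}$ in (S5) therefore reads $d_1y_iy_j=d_1y_k$, which implies $y_iy_j=y_k$. Thus $y$ solves $\mathcal D$, and $y_2\in E$.

Conversely, let $a\in E$, and let $y\in\NN^\nu$ solve $\mathcal D$ with $y_1=1$ and $y_2=a$. Since $\Pi(M)$ is a polynomial in $M$, Lemma~\ref{lem:trace}(2) provides a positive multiple $M$ of $\Delta$ with
\[
v_M>\Pi(M)\cdot\max_jy_j .
\]
Write $\Pi=\Pi(M)$, $S=v_M$ and $T=S^2$, and note that $M<\Pi<S$. Apply Lemma~\ref{lem:times} with $g_0=\sum_{i=1}^\nu y_iT^i$ and $e=2\nu+2$. We obtain a solution of $\Base$ in which
\[
n\equiv M+\sum_{i=1}^\nu(\Pi y_i)\,T^i\pmod{T^{\nu+1}} .
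\]
So the lowest digits of $n$ in base $T$ are $d_0=M$ and $d_i=\Pi y_i$ for $1\le i\le\nu$. All of them are less than $S$.

Let $w_{ij}=\lfloor ny_j/T^i\rfloor$ and $w'_{ij}=Sw_{i+1,j}$, and let $z_{ij}$ be the digit of $ny_j$ in position $i$. Every occurrence of $\Mul$ in (S1) and (S2) now has the form $\Mul(x,Sx)$ with $0\le Sx\le nS\le n^2$. It therefore holds by Lemma~\ref{lem:times}. As in \eqref{eq:digits}, we have $z_{ij}=d_iy_j$. In particular $z_{ij}=\Pi y_iy_j$ for $i\ge1$, and (S3)--(S5) follow. So $\Sys$ has a solution with $y_2=a$.
\end{proof}

\section{Conclusions}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dichotomy}}

For Theorem~\ref{thm:main}, take the system given by Theorem~\ref{thm:system} and list its distinguished unknown first. Apply Lemma~\ref{lem:normal} and then Lemma~\ref{lem:realise}. The resulting matrix $A$ is a direct sum of copies of $(1)$, $U$ and $B$, and $A,P,Q$ satisfy the stated equivalence. If $E$ is $\RE$-complete, the map $a\mapsto(A,\,P\cap\{x_1=a\},\,Q)$ is a reduction from $E$ to IPCP. Clearly IPCP is recursively enumerable, so it is $\RE$-complete for this matrix $A$.

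For Theorem~\ref{thm:dichotomy}, suppose that some non-zero $\lambda\in\Lambda$ is not a root of unity. By Kronecker's theorem, some conjugate of $\lambda$ has modulus greater than $1$. Apply Theorem~\ref{thm:main} to the companion matrix $B$ of the minimal polynomial of $\lambda$. The eigenvalues of $A$ are among $1$ and the conjugates of $\lambda$, so they lie in $\Lambda$. The remaining case reduces to known results and is treated in Appendix~\ref{apx:poly}. \qed

\smallskip
Theorems~\ref{thm:diag} and~\ref{thm:hyper} are proved in Appendices~\ref{apx:diag} and~\ref{apx:hyper}.

\subsection{Discussion}

Over the reals, the known obstacles to deciding collision are open problems, which may one day be solved. Over the integers the obstacle is permanent. It appears as soon as counters are combined with any exponential growth. In particular, the decision procedures for integer loops that rest on polynomial closed forms cannot be extended to collision for any further eigenvalue.

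Three questions remain. The first is the real problem in dimension four and above. Our constructions use integrality throughout and do not apply to it. Halfspace targets lead back to that problem, because a halfspace meets $A^n(P\cap\ZZ^d)$ iff it meets the image of the integer hull of $P$, which is again a rational polytope.

The second concerns diagonalisable matrices with real eigenvalues, which neither construction covers. An algorithm for them would have to overcome a difficulty that is present in dimension three. Take $A=\mathrm{diag}(3,2,2)$, $P=\{x_1=x_3=1\}$ and $Q=\{\alpha x_3\le x_1-x_2\le\beta x_3\}$, with $0<\alpha<\beta<1$. A collision occurs iff the fractional part of $(3/2)^n$ lies in $[\alpha,\beta]$ for some $n$. It is not known whether these fractional parts are dense.

The third is whether IPCP remains undecidable when both $P$ and $Q$ are affine subspaces. This case contains the Skolem Problem, and our reductions depend on inequalities to bound the unknowns.

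\appendix

\section{Matrices of Polynomial Growth}
\label{apx:poly}

We complete the proof of Theorem~\ref{thm:dichotomy}. Hardness for $\NP$ holds already for identity matrices, where IPCP is integer programming. For the upper bound we use the theorem of Mansutti and Starchak~\cite{MS} that existential one-parametric Presburger arithmetic is in $\NP$ (see also~\cite{GI}). In particular, given linear inequalities with coefficients in $\ZZ[t]$, one can decide in $\NP$ whether they have an integer solution for some $t\in\NN$.

Suppose that every non-zero eigenvalue of $A\in\ZZ^{d\times d}$ is a root of unity. The order $m$ of such a root satisfies $\sqrt{m/2}\le\varphi(m)\le d$, so $m$ divides $L=(2d^2)!$. The characteristic polynomial of $A$ therefore divides $X^d(X^L-1)^d$. Hence, for $r\ge d$ and $t\in\NN$,
\begin{equation}
\label{eq:polypower}
A^{r+Lt}=A^r\sum_{j=0}^{d-1}\binom tj(A^L-I)^j .
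\end{equation}
By Schur triangularisation, the operator norm of $A^m$ is at most $\sum_{j<d}\binom mj\|A\|_F^j$, where $\|\cdot\|_F$ is the Frobenius norm. So for $m\le d+L$ the matrix $A^m$ has polynomial bit size, and repeated squaring computes it in polynomial time.

Now guess $r<d+L$. If $r<d$, test for a collision at time $r$, which is an integer program. Otherwise substitute \eqref{eq:polypower} into the conditions $x\in P$ and $A^{r+Lt}x\in Q$, and clear denominators. This gives a system of polynomial size with coefficients in $\ZZ[t]$. Every $n\in\NN$ is covered by some guess, so the problem is in $\NP$. \qed

\smallskip
We also justify the remark in Section~\ref{sec:intro} about coefficients in $\ZZ[2^n]$. Replace $2^n$ by a parameter $t$. The set of $t$ for which the system is feasible is eventually periodic~\cite{BGW}. Its threshold and period can be found by search, because one-parametric Presburger arithmetic is decidable~\cite{MS}. One can then check whether this set contains a power of $2$.

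\section{Diagonalisable Matrices}
\label{apx:diag}

We prove Theorem~\ref{thm:diag}. Irrational rotations supply real parameters that can approximate any values, and integer unknowns test that these parameters are close to integers. The use of trigonometric functions to approximate Diophantine equations goes back to Richardson~\cite{Richardson}.

Let $\mathcal R$ be the set of sequences generated by invertible diagonalisable matrices with integer entries. Direct sums and Kronecker products show that $\mathcal R$ is a ring. Its members are simple linear recurrence sequences.

Take distinct primes $p_0,\ldots,p_{10}$ congruent to $1$ modulo $4$. Write $p_j=\gamma_j\overline{\gamma_j}$ with $\gamma_j\in\ZZ[i]$, and put $\theta_j=\arg\gamma_j$. The sequences $\operatorname{Re}\gamma_j^n$ and $\operatorname{Im}\gamma_j^n$ belong to $\mathcal R$, since they are generated by the matrix of multiplication by $\gamma_j$ on $\ZZ[i]$. By unique factorisation in $\ZZ[i]$, the numbers $\gamma_j/\overline{\gamma_j}$ are multiplicatively independent. So $1,\theta_0/\pi,\ldots,\theta_{10}/\pi$ are linearly independent over $\QQ$. In particular $\operatorname{Re}\gamma_j^n$ never vanishes, and we may define
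\[
t_j=t_j(n)=\frac{(\operatorname{Im}\gamma_j^n)^2}{(\operatorname{Re}\gamma_j^n)^2}=\tan^2(n\theta_j),\qquad R=1+t_{10}.
\]
Note that $1\le R\le p_{10}^n$. By Kronecker's approximation theorem, the points $(t_0(n),\ldots,t_{10}(n))$ are dense in $[0,\infty)^{11}$.

Let $E\subseteq\NN$ be recursively enumerable and undecidable. Take $F$ from Theorem~\ref{thm:dprm}(2), and let $\delta$ be its degree. Choose an integer $C\ge1$ such that, for every real $\rho\ge1$,
\[
|F(y)-F(y')|\le C\rho^\delta\max_j|y_j-y'_j|\qquad\text{for all }y,y'\in[0,2\rho]^{10}.
\]
Consider unknowns $y_0,\ldots,y_9\ge0$, subject to the following $22$ inequalities:
\begin{equation}
\label{eq:rot}
y_0+\cdots+y_9\le R,\qquad \pm3CR^\delta(t_j-y_j)\le1\quad(0\le j\le9),\qquad 9F(t_0,\ldots,t_9)^2\le1 .
\end{equation}
Multiplying by a suitable power of the positive integer $\prod_j(\operatorname{Re}\gamma_j^n)^2$ turns these into a system with coefficients in $\mathcal R$.

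In any solution, both $(y_0,\ldots,y_9)$ and $(t_0,\ldots,t_9)$ lie in $[0,2R]^{10}$. Hence $|F(y)|\le\frac13+\frac13<1$, so $F(y)=0$ and $y_0\in E$.

Conversely, suppose that $y\in\NN^{10}$ and $F(y)=0$. All inequalities in \eqref{eq:rot} are strict when $t_j=y_j$ for $j\le9$ and $t_{10}=\sum_jy_j$. They therefore hold in a neighbourhood of this point, and by density they hold for some $n$.

So $E$ is the set of values of $y_0$ in solutions. Lemma~\ref{lem:realise} yields a diagonalisable matrix $A$, a polytope $Q$, and an affine subspace of dimension ten. Imposing $y_0=a$ leaves a subspace of dimension nine. \qed

\section{Hyperplane Targets}
\label{apx:hyper}

We prove Theorem~\ref{thm:hyper} by merging the constraints of Appendix~\ref{apx:diag} into one equation. This is a parametric form of the classical aggregation of Diophantine equations~\cite{GW}.

Add a slack unknown to each inequality in \eqref{eq:rot}, after clearing denominators. We obtain equations $e_1=\cdots=e_{22}=0$ in non-negative unknowns $x_0,\ldots,x_{31}$, where $x_0=y_0$. Each $e_i$ is affine in $x$, with coefficients in $\mathcal R$. The coefficients grow at most exponentially, and $y_j\le p_{10}^n$ in every solution. So there is an integer $b\ge1$ such that $W=2^{b(n+1)}$ bounds the absolute values of all coefficients and constant terms, and also bounds $x_0+\cdots+x_{31}$ in every solution.

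We may therefore add a non-negative unknown $x_{32}$ and the equation $e_0=0$, where
\[
e_0=x_0+\cdots+x_{32}-W,
\]
without changing the set of values of $x_0$. Put
\[
G=(W+1)^2,\qquad \Phi=G^{22}e_0+\sum_{i=1}^{22}G^{i-1}e_i .
\]
We claim that, for $x\in\NN^{33}$, the equation $\Phi=0$ implies $e_0=e_1=\cdots=e_{22}=0$. For $i\ge1$ we have
\[
|e_i|\le W(x_0+\cdots+x_{32}+1)\le W(|e_0|+W+1)\le(G-1)\max\{1,|e_0|\}.
\]
If $e_0\ne0$, then $\bigl|\sum_{i\ge1}G^{i-1}e_i\bigr|\le(G^{22}-1)|e_0|$, and so $\Phi\ne0$. Hence $e_0=0$, and $|e_i|<G$ for all $i$. Reducing modulo $G$ now gives $e_1=0$, then $e_2=0$, and so on. This proves the claim.

Write $\Phi=\sum_{j=0}^{32}u^{(j)}_nx_j-w_n$, where all the sequences belong to $\mathcal R$. We have shown that
\[
a\in E\iff w_n-a\,u^{(0)}_n\in\NN u^{(1)}_n+\cdots+\NN u^{(32)}_n\quad\text{for some }n\in\NN .
\]
This is the first assertion of the theorem. For the second, apply Lemma~\ref{lem:realise} to the single equation $\Phi=0$, so that $Q$ is a hyperplane. Then add the conditions $x_0=a$ and $x_1,\ldots,x_{32}\ge0$ to the description of $P$. \qed

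\begin{thebibliography}{99}
\small

\bibitem{AOW17} S.~Almagor, J.~Ouaknine, and J.~Worrell. The Polytope-Collision Problem. In \emph{ICALP}, 2017. arXiv:1611.01344.

\bibitem{AOW19} S.~Almagor, J.~Ouaknine, and J.~Worrell. The Semialgebraic Orbit Problem. In \emph{STACS}, 2019.

\bibitem{BV} P.~Bacik and A.~Varonka. On the Subspace Orbit Problem and the Simultaneous Skolem Problem. In \emph{LICS}, 2026. arXiv:2601.18349.

\bibitem{Bell} J.~Bell. An undecidable problem in dynamics. arXiv:2610.22123, 2026.

\bibitem{BHHKP} P.~Bell, V.~Halava, T.~Harju, J.~Karhum\"aki, and I.~Potapov. Matrix equations and Hilbert's tenth problem. \emph{Int. J. Algebra Comput.}, 18, 2008.

\bibitem{BGW} T.~Bogart, J.~Goodrick, and K.~Woods. Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior. \emph{Discrete Analysis}, 2017.

\bibitem{Braverman} M.~Braverman. Termination of integer linear programs. In \emph{CAV}, 2006.

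\bibitem{CMS} D.~Chistikov, A.~Mansutti, and M.~R. Starchak. Integer linear-exponential programming in NP by quantifier elimination. In \emph{ICALP}, 2024.

\bibitem{COW15} V.~Chonev, J.~Ouaknine, and J.~Worrell. The Polyhedron-Hitting Problem. In \emph{SODA}, 2015.

\bibitem{COW16} V.~Chonev, J.~Ouaknine, and J.~Worrell. On the complexity of the Orbit Problem. \emph{J. ACM}, 63(3), 2016.

\bibitem{FGGL} F.~Frohn, J.~Giesl, P.~Giesl, and N.~Lommen. On deciding constant runtime of linear loops. arXiv:2601.08492, 2026.

\bibitem{GW} F.~Glover and R.~E. Woolsey. Aggregating Diophantine equations. \emph{Z. Oper. Res.}, 16, 1972.

\bibitem{GI} E.~M. Gurari and O.~H. Ibarra. An NP-complete number-theoretic problem. \emph{J. ACM}, 26(3), 1979.

\bibitem{HOW} M.~Hosseini, J.~Ouaknine, and J.~Worrell. Termination of linear loops over the integers. In \emph{ICALP}, 2019.

\bibitem{Jones} J.~P. Jones. Universal Diophantine equation. \emph{J. Symbolic Logic}, 47(3), 1982.

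\bibitem{KL} R.~Kannan and R.~J. Lipton. Polynomial-time algorithm for the orbit problem. \emph{J. ACM}, 33(4), 1986.

\bibitem{KKOW} T.~Karimov, E.~Kelmendi, J.~Ouaknine, and J.~Worrell. Multiple reachability in linear dynamical systems. In \emph{LICS}, 2025.

\bibitem{KBCR} Z.~Kincaid, J.~Breck, J.~Cyphert, and T.~Reps. Closed forms for numerical loops. \emph{Proc. ACM Program. Lang.}, 3(POPL), 2019.

\bibitem{LMNOW} F.~Luca, J.~Maynard, A.~Noubissie, J.~Ouaknine, and J.~Worrell. Skolem meets Bateman--Horn. Preprint, 2023.

\bibitem{LOW} F.~Luca, J.~Ouaknine, and J.~Worrell. Universal Skolem sets. In \emph{LICS}, 2021.

\bibitem{MS} A.~Mansutti and M.~R. Starchak. One-parametric Presburger arithmetic has quantifier elimination. In \emph{MFCS}, 2025. arXiv:2506.23730.

\bibitem{Mat} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{Maynard} J.~Maynard. Dense clusters of primes in subsets. \emph{Compositio Math.}, 152, 2016. arXiv:1405.2593.

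\bibitem{Richardson} D.~Richardson. Some undecidable problems involving elementary functions of a real variable. \emph{J. Symbolic Logic}, 33(4), 1968.

\bibitem{Thorner} J.~Thorner. Bounded gaps between primes in Chebotarev sets. \emph{Res. Math. Sci.}, 1, 2014.

\bibitem{Tiwari} A.~Tiwari. Termination of linear programs. In \emph{CAV}, 2004.

\bibitem{XZ} B.~Xia and Z.~Zhang. Termination of linear programs with nonlinear constraints. \emph{J. Symbolic Comput.}, 45, 2010.

\end{thebibliography}

\end{document}
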